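\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathbb{E}^{\mathbb{P}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
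\newcommand{\rd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The Price of Robustness in Nonlinear Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well a diffusion can be filtered when the observation path is known only up to an arbitrary error of size $\delta$ in the uniform norm. With correlated noise the optimal filter is in general discontinuous in this norm, and rough path filters need the L\'evy area as a second input. We prove that the minimax mean square error exceeds the classical one by $(C+o(1))\delta^{2/3}$. We identify $C$ in terms of Lie brackets and the value of an ergodic pathwise control problem with control in the coefficient of the noise. When the brackets vanish the excess is linear in $\delta$, and we find its coefficient too. We also show that the filter itself can be recovered to within order $\delta^{1/2}$, and in general no better. In particular, $1/2$ is the critical H\"older exponent of the It\^o map in the uniform norm on sets of positive Wiener measure.
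\end{abstract}

\section{Introduction}

Nonlinear filtering is the basic model of sequential inference in continuous time, and underlies much of tracking, data assimilation and finance. A hidden diffusion $S$ is measured through
$$\rd Y_t=c(S_t)\,\rd t+\rd\tilde B_t,\qquad t\in[0,T],$$
where the Brownian motion $\tilde B$ may also drive $S$, and one computes the conditional expectation $F(Y)$ of $\vp(S_T)$ given the path $Y$. This defines $F$ almost everywhere, whereas a path recorded by an instrument is at best close to a path of the model. In 1978 Clark \cite{Clark} therefore asked for a version of $F$ which is continuous in the uniform norm. Such a version exists when the noises are independent \cite{Clark,ClarkCrisan}, and for correlated noise under a commutativity condition; see Davis and Spathopoulos \cite{DS}.

In general it does not exist. Crisan, Diehl, Friz and Oberhauser \cite{CDFO} gave a counterexample, and showed that $F$ is instead a continuous function of $Y$ together with its L\'evy area, that is, of a rough path in the sense of Lyons \cite{Lyons}. Recent extensions include \cite{APT,BFLZ}. Allan and Cohen \cite{AC} use the same enhancement to build filters which are robust in a second sense, namely against uncertainty in the model. Their construction leads to a pathwise control problem with control in the coefficient of the noise. Such problems are degenerate, as noticed by Diehl, Friz and Gassiat \cite{DFG}, and in \cite{AC} the degeneracy is removed by an artificial cost on the speed of the control.

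All of these rough path results take the L\'evy area as an input. An instrument of accuracy $\delta$ does not supply it, and the area of the recorded path may be arbitrarily far from the true one. Clark's question thus remains in the following form: if we know only that the recorded path is within $\delta$ of $Y$, how well can we filter?

\begin{example}[An unknown sign]\label{ex:sign}
Let $\vartheta=\pm1$ with equal probabilities, and suppose that we observe $\rd Y^1=\rd\tilde B^1$ and $\rd Y^2=\vartheta\sin(Y^1)\,\rd t+\rd\tilde B^2$. The conditional mean of $\vartheta$ is
$$F=\tanh\int_0^T\sin(Y^1_t)\,\rd Y^2_t.$$
To first order, an error $e$ in the first channel changes the integral by $\int e\cos(Y^1)\,\rd Y^2$. Finding the worst $e$ with $|e|\le\delta$ is a degenerate problem of the kind studied in \cite{AC}, and its value is infinite for every $\delta>0$. If we use only samples at a spacing $H$, then heuristically we lose accuracy of order $H^{1/2}$, while the error can move our estimate by order $\delta H^{-1/2}$. This suggests the choice $H=\delta$ for approximating $F$. For the mean square error in estimating $\vartheta$, the first loss is squared and the second is not, which suggests $H=\delta^{2/3}$.
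\end{example}

We prove that both exponents are optimal among all estimators, for general diffusion models. Let $\cR(\delta)$ be the smallest mean square error in estimating $\vp(S_T)$ that can be guaranteed against all errors of size $\delta$. Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:intro}
\cR(\delta)=\cR(0)+\delta^{2/3}\,\EP\bigg[w^{2/3}\int_0^T\kappa(\Omega_t)\,\rd t\bigg]+o(\delta^{2/3}).
\end{equation}
Here $w$ is twice the conditional mean absolute error of the filter, and the antisymmetric matrix $\Omega_t$ measures the response of the filter to area inserted at time $t$. The function $\kappa$ does not depend on the model. It is the long run value of a multidimensional version of the insider trading problem of \cite{AC}, with a regularising cost which is now dictated by the statistics.

Theorem~\ref{thm:holder} concerns the filter itself. Unless $\Omega$ vanishes, the best accuracy to which $F(Y)$ can be recovered is of order $\delta^{1/2}$, even against nonanticipative errors, and the best $M$-Lipschitz filter is at distance of order $1/M$ from $F$. Moreover, $F$ is H\"older continuous of every order below $1/2$ off sets of arbitrarily small measure, but is not $\frac12$-H\"older on any set of positive measure where $\Omega\ne0$. This applies in particular to solutions of stochastic differential equations, and so quantifies the discontinuity of the It\^o map.

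Several ingredients are borrowed. That brackets limit the accuracy obtainable from exact samples to $H^{1/2}$ was discovered by Clark and Cameron \cite{ClarkCameron}. Subsampling is a familiar remedy for data which are wrong at small scales; see Pavliotis and Stuart \cite{PS} and, for filtering, Coghi, Nilssen, N\"usken and Reich \cite{CNNR}. Stochastic integration from inexact values of Brownian motion is studied in \cite{KMP}, for errors with a prescribed structure. For smooth problems, expansions of robust risks which are linear in $\delta$ are due to Bartl, Drapeau, Ob{\l}\'oj and Wiesel \cite{BDOW}, and the link between adversarial risk and total variation appears in \cite{BGM}. We are not aware of an earlier determination of the optimal rates under arbitrary uniform errors.

In Section~\ref{sec:prelim} we set up the model and record how the filter responds to small, rapidly oscillating perturbations. Section~\ref{sec:control} treats the control problem which defines $\kappa$. In Section~\ref{sec:filter} we prove the two theorems and give examples, including the Kalman--Bucy model of \cite{AC}.

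\section{Rough path preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\cW$ for the space of continuous paths $[0,T]\to\R^d$ starting at $0$, with the uniform norm $\|\cdot\|_\infty$, and $y_{s,t}=y_t-y_s$. Vectors and matrices carry the Euclidean and Frobenius norms. Given $n\ge1$ we set $H=T/n$ and $t_k=kH$, and call the intervals $[t_k,t_{k+1}]$ \emph{cells}. The piecewise linear interpolation of $y$ on this grid is denoted by $y^n$. Let
$$\cK(\delta,n)=\{e\in\cW \text{ Lipschitz}:\ \|e\|_\infty\le\delta,\ \|\dot e\|_\infty\le2\delta/H\},$$
so that $e^n\in\cK(\delta,n)$ whenever $\|e\|_\infty\le\delta$. For a path $f$ in a normed space, put $[f]_n=\|f\|_\infty+\sum_k\osc_{[t_k,t_{k+1}]}f$. Freezing $f$ on each cell and summing by parts gives
\begin{equation}\label{eq:parts}
\bigg|\int_0^tf_s\,\rd e_s\bigg|\le3\delta\,[f]_n\qquad\text{for }e\in\cK(\delta,n),\ t\le T.
\end{equation}

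Expectation under the reference measure $\Q$ below is written $\E$. A random variable is $O(a)$ if, for every $p<\infty$, its $L^p(\Q)$ norm is at most $C_pa$. When such a bound holds \emph{uniformly} in a path $e$, the supremum over $e$ is inside the norm. Suprema of Borel functions over $e$ are universally measurable, which suffices for our purposes.

\subsection{The filter as a function of the path}

Under $\Q$, let $S_0$ be an $\R^m$-valued random variable and let $B$ and $Y$ be standard Brownian motions in $\R^l$ and $\R^d$, all independent and realised on the canonical space. Let
\begin{align*}
\rd S&=V_0(S)\,\rd t+\sum_{k=1}^l\sigma_k(S)\circ\rd B^k+\sum_{j=1}^dV_j(S)\circ\rd Y^j,\\
\rd I&=c(S)\cdot\rd Y-\tfrac12|c(S)|^2\,\rd t,\qquad I_0=0,
\end{align*}
and set $\Lambda=e^{I_T}$ and $\rd\P=\Lambda\,\rd\Q$. Under $\P$ the process $\tilde B=Y-\int c(S)\,\rd t$ is a Brownian motion, and we obtain the usual filtering model with correlated noise. We write $\cY=\sigma(Y)$ and $\cG_n=\sigma(Y^n)$.

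\begin{assumption}\label{ass}
The vector fields $V_j,\sigma_k$ and the functions $c$ and $\vp$ are smooth and bounded, with bounded derivatives of all orders.
\end{assumption}

This assumption is in force throughout. No ellipticity is needed, and the law of $S_0$ is arbitrary. Dependence of the coefficients on $t$, on $Y$ or on unknown parameters is therefore covered by enlarging $S$. If $\sigma_k=0$, $c=0$ and $S_0$ is deterministic, the filter is the It\^o map $Y\mapsto\vp(S_T)$.

The pair $X=(S,I)$ solves a Stratonovich equation with smooth bounded vector fields, in which the coefficient of $\rd Y^j$ is $\bar V_j=(V_j,c_j)$. We solve it as a rough differential equation, lifting $(B,Y)$ as the limit in $\frac52$-variation of its dyadic piecewise linear approximations. The set on which this limit exists has full measure, and is invariant under adding a Lipschitz path $e$ to $Y$, by continuity of rough path translation; see \cite{FV}. We write $X^e$ for the solution driven by $(B,Y+e)$, and $\Pi_t$ for the flow driven by $(B,Y)$.

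Let $G_\vp(x,z)=\vp(x)e^z$, and let $Z_\vp(y)$ be the integral of $G_\vp(X_T)$ over $(S_0,B)$ with $Y=y$ fixed. We set $F(y)=Z_\vp(y)/Z_1(y)$, and $F(y)=0$ where this is undefined. By Bayes' formula, $F=F(Y)$ equals $\EP[\vp(S_T)\,|\,\cY]$. We abbreviate $Z=Z_1(Y)$.

For a vector field $V$ on $\R^{m+1}$, let $U^V_t=(\nabla\Pi_t)^{-1}\,V\circ\Pi_t$ be its pullback by the flow, and let
$$\mathsf D_t(V)=\E\big[\Xi\,U_t^V(X_0)\,\big|\,\cY\big],\qquad \Xi=Z^{-1}(\nabla G_\vp-F\,\nabla G_1)(X_T)\,\nabla\Pi_T(X_0).$$
This is the first order response of the filter to a displacement of $X$ along $V$ at time $t$.

\begin{definition}
We set $D^j_t=\mathsf D_t(\bar V_j)$ and $\Omega^{ji}_t=\mathsf D_t([\bar V_i,\bar V_j])$, where $[V,V']=V\cdot\nabla V'-V'\cdot\nabla V$. We call the antisymmetric matrix $\Omega_t$ the \emph{curvature} of the filter, and call the filter \emph{flat} if $\Omega_t=0$ almost surely for every $t$.
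\end{definition}

The next result rests on standard flow estimates, and we prove it in the Appendix.

\begin{proposition}\label{prop:expansion}
\begin{enumerate}[(i)]
\item The Malliavin derivative of $F$ is $D$. We have $D_t=O(1)$, $\Omega_t=O(1)$ and
$$\Omega_{s,t}=O(|t-s|^{1/2}),\qquad D_{s,t}=\Omega_sY_{s,t}+O(|t-s|).$$
\item If $\delta\le H$ then, uniformly in $e\in\cK(\delta,n)$, we have $\exp|I^e_T|=O(1)$ and
$$X^e_T-X_T=O(\delta H^{-1/2}),\qquad F(Y+e)-F(Y)=\int_0^TD_t\cdot\rd e_t+O(\delta^2/H).$$
\end{enumerate}
\end{proposition}

We take continuous versions of $D$ and $\Omega$. In the flat case $D_{s,t}=O(|t-s|)$, and hence
$$\|D\|_\TV:=\sup\bigg\{\int_0^TD\cdot\rd e:\ e\in\cW\text{ Lipschitz},\ \|e\|_\infty\le1\bigg\}=|D_T|+\int_0^T|\rd D_t|=O(1).$$

\subsection{Subsampling}

Let $F_n(y)=\E[F(y^n+Y-Y^n)]$. This depends only on the samples $y_{t_k}$, and $F_n(Y)=\E[F\,|\,\cG_n]$. The \emph{sensitivity} of a Borel function $\Phi\colon\cW\to\R$ is the random variable
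$$\sfs_\delta(\Phi)=\sup_{\|e\|_\infty\le\delta}|\Phi(Y+e)-\Phi(Y)|.$$

\begin{lemma}\label{lem:sample}
Let $\delta\le H$.
\begin{enumerate}[(i)]
\item We have $F-F_n(Y)=O(H^{1/2})$ and $\sfs_\delta(F_n)=O(\delta H^{-1/2})$.
\item In the flat case, $F-F_n(Y)=O(H)$ and $\sfs_\delta(F_n)\le\delta\,\E[\|D\|_\TV\,|\,\cG_n]+O(\delta^2/H)$.
\item For bounded $\cG_n$-measurable antisymmetric matrices $A_k$,
$$\bigg\|F-F_n(Y)-\frac12\sum_k\int_{t_k}^{t_{k+1}}A_kY_{t_k,t}\cdot\rd Y_t\bigg\|_{L^4}\le CH+CH\Big(\sum_k\|\Omega_{t_k}-A_k\|_{L^8}^2\Big)^{1/2},$$
where the entries of $A_k$ are taken outside the It\^o integrals.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(Y+e)^n=Y^n+e^n$, we have
$$\sfs_\delta(F_n)\le\E\Big[\sup_{e\in\cK(\delta,n)}|F(Y+e)-F(Y)|\ \Big|\ \cG_n\Big].$$
Kolmogorov's criterion on each cell gives $[D]_n=O(H^{-1/2})$. The bounds on the sensitivity now follow from \eqref{eq:parts} and Proposition~\ref{prop:expansion}(ii).

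For the other bounds we condition on $\cG_n$, and apply the Gaussian Poincar\'e inequality $\|g-\E g\|_{L^p}\le C_p\|\,|\nabla g|\,\|_{L^p}$ of \cite{Pisier} to the bridges $Y-Y^n$. The gradient with respect to the bridges is the Malliavin derivative minus its mean on each cell, measured in $L^2[0,T]$. Subtracting any other constant on each cell gives an upper bound. For $F$ we may thus use $D_{t_k,t}$, which proves (i) and (ii). The areas in (iii) have conditional mean zero, by time reversal within a cell. Up to a constant on the cell, their derivative is $A_kY_{t_k,t}$. For the difference in (iii) we may therefore use $(\Omega_{t_k}-A_k)Y_{t_k,t}+O(H)$.
\end{proof}

\section{An ergodic pathwise control problem}\label{sec:control}

\subsection{A canonical regularising cost}

Let $W$ be a Brownian motion in $\R^d$ on $[0,\ell]$. A \emph{control} is a random path $u$ with $\|u\|_\infty\le1$ which is linear between some deterministic nodes $0=r_0<\dots<r_N=\ell$, and whose values at the nodes are $C_b^\infty$ functions of the increments $W_{r_i,r_{i+1}}$. Controls may anticipate. We write $\cU_\ell$ for the set of controls with $u_0=u_\ell=0$.

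Let $\dv u$ be the Skorokhod integral of $\dot u$; see \cite{Nualart}. It is a function of the same increments, of at most linear growth. It satisfies $\E[\partial_uf]=\E[f\dv u]$, where $\partial_uf$ is the derivative in the direction $u$ of a Malliavin differentiable function $f$ of the increments of $W$. For an antisymmetric matrix $A$, let
$$\sfp(A,u)=\E\int_0^\ell Au_r\cdot\rd W_r,\qquad\sfq(u)=\E\big[(\dv u)^2\big],$$
where the integral is a pathwise Riemann--Stieltjes integral.

\begin{definition}\label{def:kappa}
For $w\ge0$ we set
$$m_\ell(A,w)=\sup_{u\in\cU_\ell}\Big\{w\,\sfp(A,u)-\frac{w^2}4\,\sfq(u)\Big\},\qquad\kappa(A)=\sup_{\ell>0}\frac{m_\ell(A,1)}\ell.$$
\end{definition}

Here $\sfp$ is the expected gain of an insider who holds a bounded position. For adapted $\dot u$ we have $\sfq(u)=\E\int|\dot u|^2\,\rd r$, the transaction cost used in \cite{AC}.

Let $\cA=\frac12\int_0^\ell AW_{0,r}\cdot\rd W_r$ be the L\'evy area in the direction $A$. Integration by parts gives, for every control,
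\begin{equation}\label{eq:darea}
\partial_u\cA=\int_0^\ell Au_r\cdot\rd W_r-\tfrac12A(u_0+u_\ell)\cdot W_\ell.
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\lim_{\ell\to\infty}m_\ell(A,w)/\ell=\sup_\ell m_\ell(A,w)/\ell=w^{2/3}\kappa(A)$. The function $\kappa$ is convex, even and homogeneous of degree $4/3$, and
$$\tfrac18|A|^{4/3}\le\kappa(A)\le\tfrac34|A|^{4/3}.$$
\end{lemma}

\begin{proof}
Both $\sfp$ and $\sfq$ add under concatenation of controls. Thus $m_\ell\ge0$ is superadditive in $\ell$, and the limit equals the supremum. Brownian scaling from $[0,\ell]$ to $[0,a\ell]$ multiplies $\sfp$ by $a^{1/2}$ and $\sfq$ by $a^{-1}$. The choice $a=w^{2/3}$ gives the factor $w^{2/3}$, and $a=\lambda^{-2/3}$ gives $\kappa(\lambda A)=\lambda^{4/3}\kappa(A)$ for $\lambda>0$. Convexity and evenness are immediate.

For the lower bound, take $u_r=g(W_\ell)(1-|2r/\ell-1|)$ with $|g|\le1$. Then $\sfq(u)\le4/\ell$ and $\sfp(A,u)=\frac12\E[Ag(W_\ell)\cdot W_\ell]$. Optimising over $g$ and using $\E|AW_\ell|\ge(2\ell/\pi)^{1/2}|A|$, we get $\kappa(A)\ge|A|(2\pi\ell)^{-1/2}-\ell^{-2}$. Now take $\ell=4|A|^{-2/3}$.

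For the upper bound, let $\ell$ be a multiple of $a>0$, and let $f$ be the area of the interpolation of $W$ with mesh $a$. Then $\E(\cA-f)^2=\ell a|A|^2/8$. The gradient of $f$ at an interior node $r$ has length $\frac12|AW_{r-a,r+a}|$. For $u\in\cU_\ell$, it follows from \eqref{eq:darea} that
$$\sfp(A,u)=\E[(\cA-f)\dv u]+\E[\partial_uf]\le\frac{\sfq(u)}4+\ell\Big(\frac{a|A|^2}8+\frac{|A|}{\sqrt{2a}}\Big).$$
Now take $a=2|A|^{-2/3}$.
\end{proof}

\subsection{The dual problem}

The dual problem is to approximate the L\'evy area by a function of low sensitivity. We regard a function $f$ of the increments $W_{r_i,r_{i+1}}$ as a function of the values $W_{r_0},\dots,W_{r_N}$, write $\nabla_if$ for its gradient in $W_{r_i}$, and set $|\nabla f|_1=\sum_{i=0}^N|\nabla_if|$. The following proof uses a Gaussian form of the duality for total variation denoising; compare Chambolle \cite{Chambolle}.

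\begin{lemma}\label{lem:dual}
Let $\ell\ge1$, $w>0$ and $A$ be given. There is a smooth function $f$ of finitely many increments of $W$, with bounded first and second derivatives, such that $\psi=\cA-f$ satisfies $\E\psi=0$, $\E[\psi W_\ell]=0$ and
\begin{equation}\label{eq:dual}
\E\big[\psi^2+w|\nabla f|_1\big]\le\ell\,w^{2/3}\kappa(A)+C(1+|A|+w)^2\sqrt\ell,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Choose nodes so fine that the conditional mean $\cA'$ of $\cA$ given the increments satisfies $\E(\cA-\cA')^2\le1$. Consider
$$L(f,u)=\E\Big[(\cA'-f)^2+w\sum_iu_i\cdot\nabla_if\Big],$$
where $f\in C_b^\infty$ and the $u_i$ are measurable functions of the increments with $|u_i|\le1$. This is convex in $f$, and is affine and continuous in $u$ on a weak$^*$ compact convex set. By the minimax theorem \cite{Fan}, there is a $u$ such that
$$v:=\inf_f\E\big[(\cA'-f)^2+w|\nabla f|_1\big]=\inf_fL(f,u).$$
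Since $v$ is finite, the linear map $f\mapsto\E\sum_iu_i\cdot\nabla_if$ is bounded in $L^2$, and so equals $\E[fg]$ for a square integrable function $g$ of the increments. Completing the square,
$$v=w\,\E[\cA g]-\frac{w^2}4\E[g^2].$$

Let $P_\tau$ be the Ornstein--Uhlenbeck semigroup. The node values $e^{-\tau}P_\tau u_i$ define a control $u^\tau$. From $\nabla P_\tau=e^{-\tau}P_\tau\nabla$ we obtain $\dv u^\tau=P_\tau g$, which tends to $g$ in $L^2$ as $\tau\to0$. By \eqref{eq:darea},
$$v\le\liminf_{\tau\to0}\Big\{w\,\sfp(A,u^\tau)-\frac{w^2}4\sfq(u^\tau)\Big\}+w|A|\sqrt\ell.$$
The control $u^\tau$ need not vanish at its endpoints. Add a unit interval on each side, and extend $u^\tau$ linearly to zero there. It does not depend on the new increments, so $\sfp$ is unchanged, and $\dv u^\tau$ acquires the orthogonal terms $u^\tau_0\cdot W_{-1,0}-u^\tau_\ell\cdot W_{\ell,\ell+1}$. Thus $\sfq$ grows by at most $2$, and
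$$v\le m_{\ell+2}(A,w)+w^2/2+w|A|\sqrt\ell.$$
With Lemma~\ref{lem:kappa}, this gives \eqref{eq:dual} for some $f\in C_b^\infty$.

Finally, add to $f$ the orthogonal projection $b_0+b\cdot W_\ell$ of $\psi$ onto the affine functions of $W_\ell$. This does not increase $\E\psi^2$, and increases $|\nabla f|_1$ by at most $2|b|\le2(\E\psi^2/\ell)^{1/2}\le C(1+|A|+w)$.
\end{proof}

\subsection{Averaging over cells}\label{sec:cells}

Fix $\ell\ge1$ and an integer $n_0$. Put $h=\delta^{2/3}$, and let $\delta\to0$ along those values for which $n=T/(\ell h)$ is a multiple of $n_0$. Then $H=\ell h$, and under $\Q$ the rescaled paths
$$W^k_r=h^{-1/2}\,Y_{t_k,t_k+rh},\qquad r\in[0,\ell],\quad 0\le k<n,$$
are independent Brownian motions. An error of size $\delta$ in $Y$ is an error of size $h$ in $W^k$.

A \emph{label} is a process $\iota$ with finitely many values, constant in time on each interval $[jT/n_0,(j+1)T/n_0)$, which is a function of $(Y_{jT/n_0})_{j\le n_0}\in\R^{dn_0}$. We require this function to be constant on each of finitely many boxes, and on the complement of their union. As $n_0$ varies, real valued labels are dense in $L^p([0,T]\times\cW,\rd t\otimes\Q)$ for $p<\infty$.

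\begin{lemma}\label{lem:average}
Let $\iota$ be a label. For each of its values $i$, let $\psi^i$ be a function of $W$ with moments of all orders. Write $\langle\cdot\rangle$ for the mean over $W$, and $\psi_k=\psi^{\iota(t_k)}(W^k)$.
\begin{enumerate}[(i)]
\item If the process $t\mapsto a_t$ is continuous in every $L^p$ then, in every $L^p$,
$$h\sum_ka_{t_k}\psi_k\ \longrightarrow\ \frac1\ell\int_0^Ta_t\langle\psi^{\iota(t)}\rangle\,\rd t.$$
\item If $\langle\psi^i\rangle=0$ and $\langle\psi^iW_\ell\rangle=0$ for all $i$, then $\sum_k\psi_k=O(h^{-1/2})$ and, for every $g\in L^2(\Q)$,
$$h\,\E\Big[g\Big(\sum_k\psi_k\Big)^2\Big]\ \longrightarrow\ \frac1\ell\,\E\Big[g\int_0^T\big\langle(\psi^{\iota(t)})^2\big\rangle\,\rd t\Big].$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the law of large numbers when $a$ is a step process, and follows in general by approximation.

For (ii), let $\Sigma_{ij}=h^{1/2}\sum\psi^i(W^k)$, summed over the cells in the $j$th of the $n_0$ intervals. These variables are $O(1)$ by Rosenthal's inequality. By the central limit theorem and the orthogonality to $W_\ell$, they converge in law, jointly with $(S_0,B)$ and any finitely many values of $Y$, to a centred Gaussian vector independent of those variables. Functions of those variables are dense in $L^2$. Hence, for every $g\in L^2$, the expectation $\E[g\Sigma_{ij}\Sigma_{i'j'}]$ tends to $0$ if $j\ne j'$, and to $\E[g]\langle\psi^i\psi^{i'}\rangle T/(n_0\ell)$ if $j=j'$. It remains to expand the square, absorbing the indicators of the values of $\iota$ into $g$.
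\end{proof}

\section{Robust filtering}\label{sec:filter}

\subsection{The minimax risk}

We now suppose that the recorded path is $Y+e$, where nothing is known about $e$ except that $\|e\|_\infty\le\delta$. The error may depend on the signal and on the noise in any way, so this can also be read as uncertainty in the model. The minimax risk is
$$\cR(\delta)=\inf_\Phi\ \EP\Big[\sup_{\|e\|_\infty\le\delta}\big(\Phi(Y+e)-\vp(S_T)\big)^2\Big],$$
where the infimum is over all Borel maps $\Phi\colon\cW\to\R$. Let
$$\xi=F-\vp(S_T),\qquad w=2\,\EP\big[|\xi|\,\big|\,\cY\big].$$
Both are bounded, $\EP[\xi\,|\,\cY]=0$, and $\cR(0)=\EP[\xi^2]$.

\begin{lemma}\label{lem:bounds}
\begin{enumerate}[(i)]
\item For any $\Phi$, with $\Psi=\Phi(Y)-F$ and $\sfs=\sfs_\delta(\Phi)$,
$$\cR(\delta)-\cR(0)\le\EP\big[\Psi^2+w\,\sfs+2|\Psi|\sfs+\sfs^2\big].$$
\item Let $\Theta(S_0,B,Y)=(S_0,B,Y+e)$, where $e$ is a random Lipschitz path with $\|e\|_\infty\le\delta$. Suppose that $\cJ>0$ satisfies $\E[g]=\E[(g\circ\Theta)\cJ]$ for all $g\ge0$. Put $\tilde\Lambda=(\Lambda\circ\Theta)\cJ$, $\Delta=F\circ\Theta-F$ and $\tilde\xi=\xi\circ\Theta-\Delta$. Then
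\begin{equation}\label{eq:lower}
\cR(\delta)-\cR(0)\ge-2\,\E\big[\tilde\Lambda\,(\xi\circ\Theta)\,\Delta\big]-\E\bigg[\frac{\E[\tilde\Lambda\tilde\xi\,|\,\cY]^2}{\E[\tilde\Lambda\,|\,\cY]}\bigg].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The loss of $\Phi$ is at most $(|\xi+\Psi|+\sfs)^2$, which gives (i).

For (ii), change variables by $\Theta$. As $Y$ is within $\delta$ of $Y\circ\Theta$, the risk of any $\Phi$ is at least
$$\E\big[\tilde\Lambda\,(\Phi(Y)-\vp(S_T)\circ\Theta)^2\big]=\E\big[\tilde\Lambda(\Psi+\tilde\xi)^2\big].$$
Minimise over the $\cY$-measurable variable $\Psi$. Then use $\tilde\xi^2\ge(\xi\circ\Theta)^2-2(\xi\circ\Theta)\Delta$ and $\E[\tilde\Lambda(\xi\circ\Theta)^2]=\cR(0)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass},
\begin{equation}\label{eq:main}
\lim_{\delta\to0}\frac{\cR(\delta)-\cR(0)}{\delta^{2/3}}=\EP\bigg[w^{2/3}\int_0^T\kappa(\Omega_t)\,\rd t\bigg].
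\end{equation}
If the filter is flat, then
\begin{equation}\label{eq:flat}
\lim_{\delta\to0}\frac{\cR(\delta)-\cR(0)}\delta=\EP\big[w\,\|D\|_\TV\big].
\end{equation}
\end{theorem}

\begin{proof}
The function $\cR$ is nondecreasing, and consecutive values of $\delta$ in Section~\ref{sec:cells} have ratio tending to $1$. In proving \eqref{eq:main} we may therefore let $\delta\to0$ along those values, for any choice of $\ell$ and $n_0$.

\medskip\noindent\emph{Step 1: a robust filter.}
Fix $\ell$. Choose a label $\iota=(A,\bar w)$, with $A$ antisymmetric and $1/\ell\le\bar w\le4\|\vp\|_\infty+1$, which is within $\varepsilon\le1$ of $(\Omega,w+1/\ell)$ in $L^8(\rd t\otimes\Q)$. For each value $i$ of the label, take $f^i$ and $\psi^i$ from Lemma~\ref{lem:dual}. Regarding $\iota$ and $W^k$ as functions of the path, define
\begin{equation}\label{eq:filter}
\Phi=F_n+h\sum_kf^{\iota(t_k)}(W^k).
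\end{equation}

An error of size $\delta$ can change the label only if $(Y_{jT/n_0})_j$ is within $C\delta$ of the boundary of a box. This event has $\Q$-probability at most $C\delta$, and hence $\P$-probability $o(h)$. Truncating $\Phi$ at $\pm\|\vp\|_\infty$ makes the loss bounded without increasing it. At a cost of $o(h)$ we may thus apply Lemma~\ref{lem:bounds}(i) with the sensitivity $\sfs$ computed for a frozen label. By Taylor's formula,
$$\sfs\le\sfs_\delta(F_n)+h^2\sum_k\big|\nabla f^{\iota(t_k)}\big|_1(W^k)+O(h^2).$$
By Lemma~\ref{lem:sample}(i), $\sfs_\delta(F_n)=O(h\ell^{-1/2})$, with constants independent of $\ell$ and $\iota$.

Next, by the definition of $\psi^i$,
$$\Psi=-h\sum_k\psi^{\iota(t_k)}(W^k)-\mathcal E,$$
where $\mathcal E$ is the difference estimated in Lemma~\ref{lem:sample}(iii) with $A_k=A_{t_k}$. Thus $\limsup h^{-1/2}\|\mathcal E\|_{L^4}\le C\varepsilon\sqrt\ell$. In particular $\|\Psi\|_{L^4}$ is of order $h^{1/2}$ and $\sfs=O(h)$, so the last two terms in Lemma~\ref{lem:bounds}(i) contribute $o(h)$.

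By \eqref{eq:dual}, both $\langle(\psi^{\iota(t)})^2\rangle$ and $\langle|\nabla f^{\iota(t)}|_1\rangle$ are at most $C_\ell(1+|A_t|)^2$. Hence dropping $\mathcal E$, and replacing $w$ by $\bar w_t$, costs at most $C_\ell\,\varepsilon$ in the limit. Lemma~\ref{lem:average} gives
\begin{align*}
\limsup_{\delta\to0}\frac{\cR(\delta)-\cR(0)}h&\le\frac1\ell\,\EP\int_0^T\Big\langle(\psi^{\iota(t)})^2+\bar w_t|\nabla f^{\iota(t)}|_1\Big\rangle\rd t+\frac C{\sqrt\ell}+C_\ell\,\varepsilon\\
&\le\EP\int_0^T\bar w_t^{2/3}\kappa(A_t)\,\rd t+\frac{C'}{\sqrt\ell}+C_\ell\,\varepsilon.
\end{align*}
The function $\kappa$ is continuous and grows like $|A|^{4/3}$. Letting $\varepsilon\to0$ and then $\ell\to\infty$ proves the upper bound in \eqref{eq:main}.

\medskip\noindent\emph{Step 2: a worst case error.}
Fix $\ell$, a label $\iota$, and a control $u^i\in\cU_\ell$ for each of its values. Let $\chi$ be a random sign, measurable with respect to $\sigma(S_0,B)\vee\cG_{n_0}$. Write $u^{(k)}=u^{\iota(t_k)}(W^k)$, and let $\Theta$ be the shift by
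$$e_{t_k+rh}=-\delta\,\chi\,u^{(k)}_r,\qquad r\in[0,\ell].$$
This leaves $Y^n$, and hence $\iota$ and $\chi$, unchanged. It acts on the $k$th cell by $W^k\mapsto W^k-h\chi u^{(k)}$. For fixed values of $\iota$ and $\chi$, and small $h$, this is a diffeomorphism of finitely many Gaussian coordinates. Its Jacobian determinant, multiplied by the ratio of the Gaussian densities, equals $\exp(h\chi\dv u^{(k)}+\varepsilon_k)$ with $|\varepsilon_k|\le Ch^2$. So Lemma~\ref{lem:bounds}(ii) applies, with
$$|\log\cJ-\chi\Sigma|\le Ch,\qquad\Sigma=h\sum_k\dv u^{(k)}.$$
The variables $\dv u^i$ are centred and subgaussian, and the label has finitely many configurations. Hence $h^{-1/2}\Sigma$ is subgaussian uniformly in $h$, and
$$\cJ^{-1}=O(1),\qquad\cJ=1+\chi\Sigma+O(h).$$

We have $\|\dot e\|_\infty\le Ch^{1/2}$, so $e\in\cK(\delta,Nn)$ for a fixed integer $N$. By Proposition~\ref{prop:expansion} and \eqref{eq:parts}, composition with $\Theta$ changes each of $\Lambda$, $\vp(S_T)$ and $F$ by $O(h)$. More precisely, since $e$ vanishes on the grid,
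$$\Delta=\sum_k\int_{t_k}^{t_{k+1}}\Omega_{t_k}Y_{t_k,t}\cdot\rd e_t+O(h^{3/2})=-\chi h^2\sum_k\int_0^\ell\Omega_{t_k}u^{(k)}_r\cdot\rd W^k_r+O(h^{3/2}).$$
Put $w_\chi=2\,\EP[\xi\chi\,|\,\cY]$. We have $\tilde\Lambda(\xi\circ\Theta)=\Lambda\xi+O(h^{1/2})$. By Lemma~\ref{lem:average}(i), the first term on the right of \eqref{eq:lower} is therefore
$$\frac h\ell\,\EP\Big[w_\chi\int_0^T\sfp(\Omega_t,u^{\iota(t)})\,\rd t\Big]+o(h).$$

For the second term, note that $\tilde\Lambda\tilde\xi=\Lambda\xi(1+\chi\Sigma)+O(h)$, that $\E[\Lambda\xi\,|\,\cY]=0$, and that $\Sigma$ is $\cY$-measurable. Hence
$$\E[\tilde\Lambda\tilde\xi\,|\,\cY]=\tfrac12Zw_\chi\Sigma+O(h),\qquad\E[\tilde\Lambda\,|\,\cY]=Z+O(h^{1/2}).$$
The reciprocal of the last expression is $O(1)$, by Jensen's inequality. The quantity subtracted in \eqref{eq:lower} is thus $\frac14\EP[w_\chi^2\Sigma^2]+o(h)$. Lemma~\ref{lem:average}(ii) applies to $\psi^i=\dv u^i$, because $\E[W_\ell\dv u^i]=\E[u^i_\ell-u^i_0]=0$. We conclude that
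$$\liminf_{\delta\to0}\frac{\cR(\delta)-\cR(0)}h\ge\frac1\ell\,\EP\int_0^T\Big(w_\chi\,\sfp(\Omega_t,u^{\iota(t)})-\frac{w_\chi^2}4\,\sfq(u^{\iota(t)})\Big)\rd t.$$

Replacing $n_0$ by its multiples, we can let $\chi$ tend in probability to the sign of $\xi$, and so replace $w_\chi$ by $w$. The pair $(\sfp(\cdot,u),\sfq(u))$ ranges over a subset of a finite dimensional space, so one countable family of controls realises the supremum $m_\ell$ for all of its arguments. Take a finite part of this family containing $0$, select the best member for $(\Omega_t,w)$, and approximate the selection in measure by labels. By monotone convergence, the lower limit is at least $\ell^{-1}\EP\int_0^Tm_\ell(\Omega_t,w)\,\rd t$. Letting $\ell\to\infty$, Lemma~\ref{lem:kappa} and Fatou's lemma complete the proof of \eqref{eq:main}.

\medskip\noindent\emph{Step 3: the flat case.}
Take $\Phi=F_n$ with $H$ of order $\delta^{2/3}$. Lemmas~\ref{lem:sample}(ii) and \ref{lem:bounds}(i) give
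$$\cR(\delta)-\cR(0)\le\delta\,\EP\big[w\,\E[\|D\|_\TV\,|\,\cG_n]\big]+C\delta^{4/3},$$
which yields the upper bound in \eqref{eq:flat}.

For the lower bound, fix $n$ and shift by $e=-\delta\chi u$. Here $u\in\cW$ is linear on the cells, $\|u\|_\infty\le1$, and its grid values are $C_b^\infty$ functions of $Y^n$. The variable $\chi\in[-1,1]$ is a function of $(S_0,B,Y^n)$ which is $C_b^\infty$ in $Y^n$, uniformly in $(S_0,B)$. For small $\delta$ the shift is a diffeomorphism in $Y^n$, with $\cJ^{\pm1}=1+O(\delta)$. By Proposition~\ref{prop:expansion}(ii), the quantity subtracted in \eqref{eq:lower} is of order $\delta^2$, and the first term is $\delta\,\EP[w_\chi\int D\cdot\rd u]$ up to order $\delta^2$. Optimising over $n$, $\chi$ and $u$ by approximation, as in Step 2, gives \eqref{eq:flat}.
\end{proof}

\subsection{Recovering the filter itself}

We next ask how accurately $F(Y)$ can be computed from $Y+e$. Here the obstruction needs no knowledge of the signal or of the future. It suffices to rotate the high frequency part of two channels through a small angle. To separate the high frequencies we use the Brownian pursuit process of Lifshits and Setterqvist \cite{LS}.

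\begin{lemma}\label{lem:rotate}
Fix $a\in[0,T)$, $i\ne j$ and $r>0$. For each $\theta\in(0,1)$ there is a continuous process $e$, adapted to the filtration of $Y$, such that $\|e\|_\infty\le3\theta^2/r$ and
\begin{equation}\label{eq:contig}
\Q(Y+e\in E)\le C_r\,\Q(Y\in E)^{1/2}\qquad\text{for all Borel }E\subset\cW.
\end{equation}
Moreover, as $\theta\to0$,
\begin{equation}\label{eq:rotate}
\theta^{-1}\big(F(Y+e)-F(Y)\big)\ \longrightarrow\ \int_a^T\Omega^{ji}_t\,\rd t\qquad\text{in probability.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho=\theta/r$. For $t\ge a$, let the coordinates of $\eta$ solve
$$\rd\eta^k=\rd Y^k-\varrho^{-1}\tan(\eta^k/\varrho)\,\rd t,\qquad\eta^k_a=0.$$
On the time scale $\varrho^2$, the process $\eta^k/\varrho$ is Brownian motion conditioned to stay in $(-\pi/2,\pi/2)$. It is ergodic with invariant density $\frac2\pi\cos^2$, under which $\tan^2$ has mean $1$.

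Let $R=\exp(\theta J)$, where $J_{ij}=1=-J_{ji}$ and the other entries of $J$ vanish. Let $v$ be the drift of $(R-\mathrm{Id})\eta$, and let $\tau$ be the first time at which $\int_a^\tau|v|^2\,\rd t=3r^2T$. By the ergodic theorem, $\Q(\tau<T)\to0$. Set $e_t=0$ for $t\le a$, and $e_t=(R-\mathrm{Id})\eta_{t\wedge\tau}$ afterwards. Then $\|e\|_\infty\le\pi\theta\varrho/\sqrt2\le3\theta^2/r$.

The path $Y'=Y+e$ satisfies $\rd Y'=R\,\rd Y+v\,\rd t$ on $[a,\tau]$, and $\rd Y'=\rd Y$ elsewhere. It is thus a Brownian motion plus an adapted drift of energy at most $3r^2T$. Girsanov's theorem and the Cauchy--Schwarz inequality give \eqref{eq:contig}. They also show that the solution $X'=(S',I')$ driven by $(B,Y')$ is well defined, with $\exp|I'_T|=O(1)$.

As $Y'$ and $Y$ have the same quadratic variation, $X'$ solves the It\^o equation of $X$ with the additional term $\sum_k\int\bar V_k(X')\,\rd e^k$. On $[a,\tau]$ we have $\rd\langle Y'^{\,b},e^k\rangle=(\mathrm{Id}-R)_{bk}\,\rd t$. By It\^o's product rule, the additional term equals
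\begin{align*}
&\sum_k\Big(\bar V_k(X'_t)e^k_t-\int_0^te^k\,\rd\bar V_k(X')\Big)+\sum_{b,k}(R-\mathrm{Id})_{bk}\int_0^t1_{[a,\tau]}\,(\bar V_b\cdot\nabla\bar V_k)(X')\,\rd s\\
&\qquad=\theta\int_0^t1_{[a,\tau]}\,[\bar V_i,\bar V_j](X')\,\rd s+O(\theta^2),
\end{align*}
uniformly in $t$. The Burkholder and Gr\"onwall inequalities give first $\|X'-X\|_\infty=O(\theta)$, and then the convergence of $\theta^{-1}(X'-X)$ to the solution of the linearised equation. By variation of constants,
$$\theta^{-1}(X'_T-X_T)\ \longrightarrow\ \nabla\Pi_T(X_0)\int_a^TU_t^{[\bar V_i,\bar V_j]}(X_0)\,\rd t$$
in every $L^p$. Apply $G_\vp$ and $G_1$, integrate over $(S_0,B)$, and take the quotient to obtain \eqref{eq:rotate}.
\end{proof}

\begin{theorem}\label{thm:holder}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}[(i)]
\item For $\delta\le T$ and $n=\lfloor T/\delta\rfloor$,
$$\sup_{\|e\|_\infty\le\delta}|F_n(Y+e)-F(Y)|=O(\delta^{1/2}).$$
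If the filter is flat, this is $O(\delta)$.
\item If the filter is not flat, there is a $c_0>0$ with the following property. For every small $\delta$ there is a process $e$, adapted to $Y$ and with $\|e\|_\infty\le\delta$, such that every Borel $\Phi$ satisfies
$$\EP|\Phi(Y)-F(Y)|+\EP|\Phi(Y+e)-F(Y)|\ge c_0\,\delta^{1/2}.$$
\item If the filter is not flat then, for large $M$, the infimum of $\EP|\Phi(Y)-F(Y)|$ over all $M$-Lipschitz maps $\Phi\colon\cW\to\R$ lies between two positive multiples of $1/M$.
\item For every $\alpha\in(0,\frac12)$ there is a function $K$ with moments of all orders such that, for all $y,y'$ in a set of full measure,
$$|F(y)-F(y')|\le\big(K(y)+K(y')\big)\|y-y'\|_\infty^\alpha.$$
On the other hand, $F$ is not $\frac12$-H\"older continuous on any subset of $\{\Omega\not\equiv0\}$ of positive measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:sample}.

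For (ii), choose $a,i,j$ such that $\int_a^T\Omega^{ji}_t\,\rd t$ is not almost surely zero. Take $e$ from Lemma~\ref{lem:rotate} with $r=3$ and $\theta=\delta^{1/2}$. If the claim fails then, along some sequence $\delta\to0$, there are maps $\Phi_\delta$ for which both $\theta^{-1}(\Phi_\delta(Y)-F(Y))$ and $\theta^{-1}(\Phi_\delta(Y+e)-F(Y))$ tend to zero in probability. By \eqref{eq:contig}, the first convergence still holds with $Y+e$ in place of $Y$. Subtracting contradicts \eqref{eq:rotate}.

For an $M$-Lipschitz $\Phi$, part (ii) gives $2\,\EP|\Phi(Y)-F(Y)|\ge c_0\delta^{1/2}-M\delta$. The choice $\delta^{1/2}=c_0/(2M)$ proves the lower bound in (iii).

Let $\delta_k=2^{-k}T$, and let $\Delta_k(Y)=O(\delta_k^{1/2})$ be the supremum in (i) for $\delta=\delta_k$. Comparing both values with $F_{2^k}(y')$, we have
\begin{equation}\label{eq:twopoint}
|F(y)-F(y')|\le\Delta_k(y)+\Delta_k(y')\qquad\text{whenever }\|y-y'\|_\infty\le\delta_k.
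\end{equation}
As $F$ is bounded, the inequality in (iv) follows with $K=C(1+\sum_k\delta_k^{-\alpha}\Delta_k)$.

For the upper bound in (iii), choose $N$ with $\delta_N$ of order $M^{-2}$, and put
$$K_M=\Delta_N+\sum_{k<N}(\Delta_k-M\delta_k/4)^+.$$
Since $(x-b)^+\le x^3/b^2$ for $x,b>0$, we have $\EP K_M\le C/M$. For large $M$, \eqref{eq:twopoint} gives $|F(y)-F(y')|\le K_M(y)+K_M(y')+M\|y-y'\|_\infty$. Hence the $M$-Lipschitz function
$$\Phi(y)=\inf_{y'}\big\{F(y')+K_M(y')+M\|y-y'\|_\infty\big\}$$
satisfies $|\Phi-F|\le K_M$.

Finally, suppose that $F$ is $\frac12$-H\"older with constant $L$ on a set $E\subset\{\Omega\not\equiv0\}$ of positive measure. After shrinking $E$, we may assume that it is compact, and that $|\int_a^T\Omega^{ji}_t\,\rd t|\ge\varepsilon$ on $E$ for some $a,i,j$ and $\varepsilon>0$. Fix $r$ and take $e$ from Lemma~\ref{lem:rotate}. If $Y\in E$, then $Y+e$ lies in the closed $3\theta^2/r$-neighbourhood $E_\theta$ of $E$. By compactness and \eqref{eq:contig}, $\Q(Y+e\in E_\theta\setminus E)\to0$. Thus both $Y$ and $Y+e$ lie in $E$ with probability tending to $\Q(Y\in E)>0$. Now \eqref{eq:rotate} gives $\varepsilon\le L\sqrt{3/r}$, which is false for large $r$.
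\end{proof}

\subsection{Examples}

The curvature can be read off from the operators $\Gamma_j=V_j\cdot\nabla+c_j$ which multiply $\rd Y^j$ in the Zakai equation.

\begin{proposition}\label{prop:brackets}
If every commutator $[\Gamma_i,\Gamma_j]$ is multiplication by a constant, then the filter is flat. Otherwise there are an initial law and a function $\vp$ for which it is not flat for all small $T$. In general,
\begin{equation}\label{eq:OmegaT}
\Omega_T^{ji}=\EP\big[([\Gamma_i,\Gamma_j]\vp)(S_T)-F\cdot([\Gamma_i,\Gamma_j]1)(S_T)\ \big|\ \cY\big].
\end{equation}
\end{proposition}

\begin{proof}
We have $\bar V_j\cdot\nabla G_\vp=G_{\Gamma_j\vp}$, which gives \eqref{eq:OmegaT}. If $[\Gamma_i,\Gamma_j]$ is a constant $b$, then $[\bar V_i,\bar V_j]=(0,b)$. This vector field is invariant under the flow, so $\Omega_t^{ji}=b(Z_\vp-FZ_1)/Z=0$.

Otherwise write $[\Gamma_i,\Gamma_j]=V\cdot\nabla+b$, with $V\ne0$ or $b$ nonconstant. As $T\to0$, \eqref{eq:OmegaT} tends in probability to $\E[V\cdot\nabla\vp(S_0)]+\mathrm{Cov}(b(S_0),\vp(S_0))$. This is nonzero for a suitable $\vp$ and a law supported on one or two points.
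\end{proof}

\begin{example}[The It\^o map]
Let $\rd S=V_0(S)\,\rd t+\sum_jV_j(S)\circ\rd Y^j$ with $S_0$ deterministic, and let $c=0$. Then $F=\vp(S_T)$ and $\Omega^{ji}_T=[V_i,V_j]\cdot\nabla\vp(S_T)$. On the event where one of these entries is nonzero, the critical H\"older exponent in Theorem~\ref{thm:holder}(iv) is exactly $1/2$, and it is not attained.
\end{example}

\begin{example}[An unknown sign revisited]
In Example~\ref{ex:sign} take $S=(\vartheta,Y^1)$. Then $D^2_t=(1-F^2)\sin Y^1_t$, so $\Omega^{21}_t=(1-F^2)\cos Y^1_t$, while $w=2(1-F^2)$. Writing $\kappa_2=\kappa\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$, we obtain
$$\cR(\delta)-\cR(0)\ \sim\ (2\delta)^{2/3}\,\kappa_2\ \EP\bigg[(1-F^2)^2\int_0^T|\cos Y^1_t|^{4/3}\,\rd t\bigg].$$
\end{example}

\begin{example}[The Kalman--Bucy likelihood]
Consider the linear model of \cite{AC} with constant parameters $(\alpha,\sigma,c,\rho)$. The conditional mean solves $\rd q=\alpha q\,\rd t+\lambda(\rd Y-cq\,\rd t)$, where $\lambda=Rc^\top+\sigma\rho$ and the conditional variance $R$ is smooth and deterministic. The penalty in \cite{AC} is built from the log-likelihood. Since $q-\lambda Y$ is $C^1$ and $cRc^\top$ is symmetric, integration by parts gives
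$$\int_0^Tcq\cdot\rd Y-\frac12\int_0^T|cq|^2\,\rd t=\frac12\int_0^TAY\cdot\rd Y+Q(Y),\qquad A=c\sigma\rho-(c\sigma\rho)^\top,$$
where $Q$ is a continuous quadratic polynomial on $\cW$, of sensitivity $O(\delta)$. Adding a continuous semimartingale $e$ to $Y$ changes the area term by
$$\frac12\int_0^TAe\cdot\rd(2Y+e)+\frac12AY_T\cdot e_T-\frac12\langle AY,e\rangle_T,$$
and the same holds pathwise, without the bracket, for Lipschitz $e$. So the area term satisfies the assertions about $F$ in Proposition~\ref{prop:expansion} and Lemma~\ref{lem:rotate}, with $\Omega_t=A$. The proofs of Theorem~\ref{thm:holder}(i) and (ii) therefore apply to it. The log-likelihood ratio of two such models can thus be recovered to order $\delta$ in probability if their matrices $A$ agree. Otherwise the optimal order is $\delta^{1/2}$.
\end{example}

\begin{remark}
The function $\kappa$ is characterised by Definition~\ref{def:kappa}, but we do not know it in closed form. For $d=2$ it is determined by the single number $\kappa_2$. The error which attains \eqref{eq:main} uses the sign of $\xi$, and we have not determined the minimax mean square error over nonanticipative errors alone.
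\end{remark}

\appendix

\section{Flow estimates}

Let $\omega(s,t)$ be $|t-s|$ plus the homogeneous $\frac52$-variation norm of the lift of $(B,Y)$ on $[s,t]$. By Brownian scaling, $\omega(s,t)=O(|t-s|^{1/2})$. We use two known facts.

First, by Cass, Litterer and Lyons \cite{CLL}, the interval $[0,T]$ can be divided into $\mathsf N$ intervals on each of which $\omega\le1$, where $\mathsf N$ has exponential moments of all orders.

Second, when $\omega(s,t)\le1$, the flow from $s$ to $t$ and its inverse differ from the identity by at most $C\omega(s,t)$ in $C_b^2$. On such an interval the increment of $X^e$ is bounded by a constant, uniformly over $\|\dot e\|_\infty\le2$. See \cite[Chapters 9--12]{FV}.

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
By these facts and the chain rule, the quantities $\nabla\Pi_t$, $(\nabla\Pi_t)^{-1}$, $\nabla^2\Pi_t$ and $\exp|I_T^e|$ are bounded by $e^{C\mathsf N}=O(1)$, uniformly in time, space and $e$. For a vector field $V\in C_b^\infty$ we likewise have
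\begin{equation}\label{eq:U}
\sup_t\|U^V_t\|_{C^1_b}\le e^{C\mathsf N},\qquad\|U^V_t-U^V_s\|_{C^1_b}\le e^{C\mathsf N}\omega(s,t).
\end{equation}
By Jensen's inequality $1/Z_1(Y+e)=O(1)$ uniformly in $e$. In particular $\Xi=O(1)$.

\medskip\noindent(i) The Malliavin derivative of $X_T$ in $Y^j$ at time $t$ is $\nabla\Pi_T\,U^{\bar V_j}_t$, evaluated at $X_0$; see \cite[Chapter 2]{Nualart}. This identifies $D$ by the chain rule. The bounds on $D_t$, $\Omega_t$ and $\Omega_{s,t}$ follow from \eqref{eq:U}.

Write $\bar\sigma_k$ and $\bar V_0$ for the other vector fields in the equation of $X$. At the point $X_0$, It\^o's formula gives
$$\rd U^V=U^{[\bar V_0,V]}\,\rd t+\sum_kU^{[\bar\sigma_k,V]}\circ\rd B^k+\sum_iU^{[\bar V_i,V]}\circ\rd Y^i.$$
Hence, by Burkholder's inequality,
$$U^{\bar V_j}_t-U^{\bar V_j}_s=\sum_iU_s^{[\bar V_i,\bar V_j]}Y^i_{s,t}+\sum_kU_s^{[\bar\sigma_k,\bar V_j]}B^k_{s,t}+O(|t-s|).$$
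Multiply by $\Xi$ and condition on $\cY$. The first sum gives $(\Omega_sY_{s,t})^j$. In the second we integrate by parts in $B^k$. This gives the conditional mean of the integral over $[s,t]$ of the Malliavin derivative of $\Xi\,U_s^{[\bar\sigma_k,\bar V_j]}$ in $B^k$. That derivative is $O(1)$ at each time, since $F$ and $Z$ do not depend on $B$, and the Malliavin derivatives of $X$, $\nabla\Pi$ and $(\nabla\Pi)^{-1}$ have bounded moments. So the second sum contributes $O(|t-s|)$.

\medskip\noindent(ii) Let $U=(U^{\bar V_1},\dots,U^{\bar V_d})$. We have $X^e_t=\Pi_t(z_t)$, where
$$z_t=X_0+\int_0^tU_s(z_s)\,\rd e_s.$$
Indeed, this holds for smooth drivers and passes to the rough path limit. By \eqref{eq:U}, $[U]_n=O(H^{-1/2})$ in the norm of $C_b^1$, and the total variation of $z$ is $O(\delta/H)$. These bounds and the following ones are uniform in $e\in\cK(\delta,n)$.

Since $\delta\le H$, it follows that $[U(z)]_n=O(H^{-1/2})$, and \eqref{eq:parts} gives $\|z-X_0\|_\infty=O(\delta H^{-1/2})$. The path $g_t=U_t(z_t)-U_t(X_0)$ then satisfies
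$$[g]_n\le[U]_n\,\|z-X_0\|_\infty+\sup_t\|U_t\|_{C_b^1}\int_0^T|\rd z_t|=O(\delta/H).$$
A second application of \eqref{eq:parts} yields
$$z_T-X_0=\int_0^TU_t(X_0)\,\rd e_t+O(\delta^2/H).$$
Taylor's formula for $\Pi_T$ and for $G\in\{G_\vp,G_1\}$ now gives $X^e_T-X_T=O(\delta H^{-1/2})$ and
$$G(X^e_T)-G(X_T)=\nabla G(X_T)\nabla\Pi_T(X_0)\int_0^TU_t(X_0)\,\rd e_t+O(\delta^2/H).$$
Integrating over $(S_0,B)$, we obtain $Z_1(Y+e)=Z+O(\delta H^{-1/2})$ and
$$Z_\vp(Y+e)-F\,Z_1(Y+e)=Z\int_0^TD_t\cdot\rd e_t+O(\delta^2/H).$$
The last integral is $O(\delta H^{-1/2})$, so dividing by $Z_1(Y+e)$ completes the proof.
\end{proof}

\end{document}
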